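\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
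\newcommand{\e}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\IC}{IC}

\title[Simple modules of affine iquantum groups]{Steinberg varieties of type C and the simple modules of affine $\mathrm{i}$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We map the quasi-split affine iquantum group of type AIII$_{2n-1}^{(\tau)}$ to the equivariant K-groups of the ordinary and exotic Steinberg varieties of type C, without localization. If $q$ is not a root of unity, the map is onto at every central character. We then prove that, up to rescaling the generators, every finite-dimensional simple module of the iquantum group comes from an exotic Steinberg variety. For the $q$-Onsager algebra we obtain a classification by highest weights, with no diagonalizability hypothesis.
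\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
When $q$ is not a root of unity, equivariant K-theory accounts for all finite-dimensional simple modules of affine Hecke algebras \cite{KL87, CG97} and of quantum loop algebras of type ADE \cite{GV93, V98, Na01}. For quantum loop algebras, the theory of Drinfeld polynomials guarantees that no simple module is missed.

Affine iquantum groups have Drinfeld type presentations \cite{LW21, LWZ24}, but no triangular decomposition. In rank one, which is the case of the $q$-Onsager algebra, Ito and Terwilliger \cite{IT10} classified the finite-dimensional simple modules on which the two generators are diagonalizable. In higher rank, families of modules have been constructed, for example by Schur--Weyl functors \cite{AP22}, but to our knowledge no family was known to be exhaustive. A rational analogue of the problem was solved by Molev and Ragoucy \cite{MR02}.

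\subsection{}
Let $\tUi$ be the affine iquantum group of type AIII$_{2n-1}^{(\tau)}$, and let $\cZ$ be the Steinberg variety of $2n$-step flags for $G=\mathrm{Sp}_{2d}$. Su and Wang \cite{SW} related $\tUi$ to a localization of $K^{G\times\C^*}(\cZ)$. Their surjectivity theorem concerns those $(s,t)\in G\times\C^*$ for which no root takes the value $1$ or $t^{-2}$ on $s$. Such an element fixes no nonzero nilpotent, so the specialized convolution algebra is a matrix algebra.

Luo, Su and Xu \cite{LSX} treated flags with an odd number of steps. In the even case they avoided localization, for one parameter, by changing the group to $\mathrm O_{2d}$. Luo, Xu and Yang \cite{LXY} passed to the exotic geometry of Kato \cite{Ka09}. They identified the K-group with the three-parameter affine Schur algebra, and mapped the iquantum group to a localization of it.

\subsection{}
Let $\cZ$ be either the ordinary or the exotic Steinberg variety, with symmetry group $\bG=G\times\C^*$ or $G\times(\C^*)^3$. Assume only that $q$ is not a root of unity. We prove the following.
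\begin{enumerate}
\item There is a homomorphism $\Psi$ from $\tUi$ to the K-group of $\cZ$, with nothing inverted in $R(G)$. Its image generates the K-group over $R(G)$. Hence
\[
\Psi_\ba:\tUi\longrightarrow K^{\bG}(\cZ)_\ba\cong H^{BM}_*(\cZ^\ba)
\]
is surjective for \emph{every} semisimple $\ba$ (Theorem~\ref{thm:surj}).
\item Up to rescaling the generators, \emph{every} finite-dimensional simple $\tUi$-module factors through some exotic $\Psi_\ba$. It is therefore the multiplicity space of a simple perverse sheaf (Theorems~\ref{thm:all} and~\ref{thm:mult}).
\item For $n=1$, the finite-dimensional simple modules are classified by a rational function and at most two signs (Theorem~\ref{thm:onsager}).
\end{enumerate}

\subsection{}
Localization is removed by adding to the middle current two terms supported at $\pm1$. These terms are also needed for the defining relations to hold; see Remark~\ref{rem:SW}. A term of this kind occurs in the iGKLO representations of Lu, Wang and Weekes \cite{LWW}. Surjectivity is proved by leading terms, in the manner of \cite{V98, SW} and of shuffle algebra arguments \cite{Ts21}.

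For (3) we split the current according to its support, as Gautam and Toledano Laredo do for quantum loop algebras \cite{GTL}. This restores a triangular decomposition on finite-dimensional modules. As for queer Lie superalgebras, the top space is a Clifford module.

For (2) we first apply (3) to an extreme weight space. This shows that the module satisfies the relations of the convolution algebra that concern the middle step of the flag. We then insert a zero step in the middle of the flag, carry it to the outside by the Weyl group, and delete it. Each round gives the relations for one more step.

\subsection{}
For $n\ge2$ our list is complete but has repetitions, since one module occurs for many pairs $(d,\ba)$. We do not determine these coincidences, so we do not obtain a parametrization by Drinfeld polynomials in higher rank. We also leave aside flags with an odd number of steps.

\subsection{}
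Section~\ref{sec:conv} describes the convolution algebra by matrices. Section~\ref{sec:poly} gives the polynomial representation, whose relations are checked in Appendix~\ref{app}. Section~\ref{sec:K} proves (1). Section~\ref{sec:span} gives a spanning set for the iquantum group. Sections~\ref{sec:ons} and~\ref{sec:mod} prove (3) and (2).

\section{Convolution algebra of the Steinberg variety}\label{sec:conv}

\subsection{Notation}
Put $N=2n$, $\bar a=N+1-a$ and $\tau i=N-i$. Let $\Bbbk\supset\C$ be a field, and let $q\in\Bbbk^*$ be an element that is not a root of unity. Set $\hbar=q-q^{-1}$ and
\begin{equation}\label{eq:k}
\zeta(z)=\frac{qz-q^{-1}}{z-1},\qquad \kappa(z)=\frac{k(z)}{z-z^{-1}},\qquad k(z)=\alpha z+\beta-\alpha^{-1}z^{-1},
\end{equation}
where $\alpha\in\Bbbk^*$ and $\beta\in\Bbbk$. Recall the identity
\begin{equation}\label{eq:HL}
\sum_{\sigma\in S_m}\prod_{r<s}\zeta(z_{\sigma r}/z_{\sigma s})=[m]!.
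\end{equation}
Let $\Lambda_m$ be the ring of symmetric Laurent polynomials in $m$ variables. It is generated by the power sums of positive and negative degree. For a rational function $\phi(z)$, let $\oint\phi$ be the sum of the residues of $\phi\,dz/z$ away from $0$ and $\infty$. This is the constant term of $\phi$ at $\infty$ minus its constant term at $0$.

\subsection{Ordinary and exotic Steinberg varieties}
Let $V=\C^{2d}$ with $d\geq 0$, and let $G=\mathrm{Sp}(V)$, with maximal torus $T$. Let $\cF$ be the variety of flags $F=(0=V_0\subset\dots\subset V_N=V)$ with $V_i^\perp=V_{N-i}$. Its components $\cF_\bv$ are indexed by the $\bv\in\N^n$ of sum $d$, where $v_a=v_{\bar a}=\dim V_a/V_{a-1}$.

In the \emph{ordinary} case $\bG=G\times\C^*$, the character of $\C^*$ is called $q$, and
\[
\V=q^{-2}S^2V,\qquad \V_F=\textstyle\sum_iV_iV_{N-i},\qquad k(z)=qz-q^{-1}z^{-1}.
\]
In the \emph{exotic} case $\bG=G\times(\C^*)^3$, the characters are called $q,r_1,r_2$, and
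\begin{gather*}
\V=r_1^{-2}V\oplus r_2^{-2}V\oplus q^{-2}{\wedge^2}V,\qquad \V_F=V_n\oplus V_n\oplus\textstyle\sum_iV_i\wedge V_{N-i},\\
k(z)=\sqrt{-1}\,z^{-1}(r_1z-r_1^{-1})(r_2z-r_2^{-1}).
\end{gather*}
Let $\cM=\{(F,\xi)\mid\xi\in\V_F\}$, with projection $\pi:\cM\to\V$, and let $\cZ=\cM\times_\V\cM$. Give $q,r_1,r_2$ values in $\Bbbk^*$, and let $\cS_d$ be the resulting base change of the convolution algebra $K^\bG(\cZ)$. It is an algebra over $R(G)\otimes\Bbbk$. For $\Bbbk=\C$, every $k$ in \eqref{eq:k} arises in the exotic case.

\subsection{Matrices}
Call the weights $x_1^{\pm1},\dots,x_d^{\pm1}$ of $V$ \emph{variables}. A $T$-fixed flag $F$ puts each variable $x$ in a \emph{box} $F(x)\in\{1,\dots,N\}$, with $F(x^{-1})=\overline{F(x)}$. Let $X_a=X_a(F)$ be the content of box $a$. Restriction to fixed points identifies
\[
\bP_\bv=K^G(\cF_\bv)\otimes\Bbbk\cong\Lambda_{v_1}\otimes\dots\otimes\Lambda_{v_n}
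\]
with the Weyl group equivariant functions $g:F\mapsto g(F)\in\Bbbk[x_1^{\pm1},\dots,x_d^{\pm1}]$. The algebra $\cS_d$ acts on $\bP_d=\bigoplus_{|\bv|=d}\bP_\bv$, the K-group of $\cF=\pi^{-1}(0)$. Our operators have the form $(ug)(F)=\sum_{F'}u(F,F')g(F')$, where the \emph{matrix entries} $u(F,F')$ are rational functions determined by $u$.

The \emph{position} of $(F,F')$ is the matrix $A=(|X_{ab}|)$, where $X_{ab}=X_a(F)\cap X_b(F')$. Positions index the $G$-orbits in $\cF\times\cF$ \cite[\S6]{BKLW}. For $i<j$ put $\rk_{ij}(A)=\sum_{a\le i,\,b\ge j}A_{ab}$. Write $A'\preceq A$ if the row and column sums agree and $\rk_{ij}(A')\le\rk_{ij}(A)$ for all $i<j$. Let $\mathbf R^A$ be the ring of Laurent polynomials symmetric in each $X_{ab}$. Finally put
\begin{equation}\label{eq:eu}
\eu(F,F')=\prod_{\substack{F(x)\le F(y)\\F'(x)>F'(y)}}\zeta(x/y)\prod_{F(x)\le n<F'(x)}\kappa(x).
\end{equation}
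In the first product $y\ne x^{-1}$, and $(x,y)$ is identified with $(y^{-1},x^{-1})$.

\begin{prop}\label{prop:tri}
The algebra $\cS_d$ acts faithfully on $\bP_d$. It is spanned by elements $[A,h]$, linear in $h\in\mathbf R^A$, whose matrix is supported in positions $\preceq A$ and has the entry $h\eu(F,F')$ in position $A$.
\end{prop}

\begin{proof}
The part $\cZ_A$ of $\cZ$ over the orbit $A$ is a vector bundle with fiber $\V_F\cap\V_{F'}$, so its K-group becomes $\mathbf R^A$ after base change. The union of the $\cZ_{A'}$ with $A'\preceq A$ is closed. By the localization sequence, extensions to this union of classes $h$ on $\cZ_A$ span $\cS_d$ as $A$ varies.

By the fixed point formula such an extension has the stated support, and its entry in position $A$ is
\[
h\cdot{\textstyle\bigwedge}\big(\V_{F'}/(\V_F\cap\V_{F'})\big)^*\big/{\textstyle\bigwedge}\,\mathcal T^*.
\]
Here $\bigwedge$ is the alternating sum of exterior powers, and $\mathcal T$ is the tangent space along the first projection of the orbit. A pair $(x,y)$ in \eqref{eq:eu} contributes $(1-q^2x/y)/(1-y/x)$. A variable $x$ in the second product contributes $(1-q^2x^2)/(1-x^{-2})$ or $(1-r_1^2x)(1-r_2^2x)/(1-x^{-2})$. So the entry is $h\eu(F,F')$ times a unit of $\mathbf R^A$, which we absorb into $h$. Faithfulness follows by triangularity.
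\end{proof}

\section{A polynomial representation of the affine iquantum group}\label{sec:poly}

\subsection{The Drinfeld presentation}
We define $\tUi$ over $\Bbbk$ by the Drinfeld presentation of \cite{LW21} and \cite[Theorem 4.6]{LWZ24}; see also \cite[\S2.1]{LWW}. The generators are $B_{i,l},\Theta_{i,m},\K_i^{\pm1},C^{\pm1}$, for $1\le i<N$, $l\in\mathbb Z$ and $m\geq1$. For nonzero scalars $a_i,b$ there is a \emph{rescaling} automorphism
\[
B_{i,l}\mapsto a_ib^lB_{i,l},\quad\Theta_{i,m}\mapsto b^m\Theta_{i,m},\quad\K_i\mapsto a_ia_{\tau i}\K_i,\quad C\mapsto b^2C.
\]
Let $U$ be the quotient by the central relations $C=q^N$, $\K_n=-q$, and $\K_i\K_{\tau i}=1$ for $i\neq n$.

Define $B_i[f]$, linear in the Laurent polynomial $f$, by $B_i[x^l]=q^{-il}B_{i,l}$. Put $\bB_i(x)=\sum_lB_i[x^l]x^{-l}$. We write $B_iB_j[f(x)g(y)]=B_i[f]B_j[g]$, and likewise for longer words. With $\boldsymbol\Theta_i(z)=1+\hbar\sum_m\Theta_{i,m}z^m$, define series in $z^{-1}$ by
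\[
\psi_i(z)=\K_{\tau i}\boldsymbol\Theta_i(q^{-i}z^{-1})\quad(i\ne n),\qquad
\psi_n(z)=\frac{1-q^{-2}z^{-2}}{1-z^{-2}}\boldsymbol\Theta_n(q^{-n}z^{-1}).
\]
Under $\oint$, we treat $\psi_i(z)$ and $\psi_{\tau i}(z^{-1})$ as the expansions of one function at $\infty$ and $0$. The relations of $U$ then read
\begin{gather}
\bB_i(x)\bB_j(y)=\bB_j(y)\bB_i(x)\qquad(|i-j|>1,\ j\ne\tau i),\label{R1}\\
(y-x)\bB_i(x)\bB_{i+1}(y)=(qy-q^{-1}x)\bB_{i+1}(y)\bB_i(x),\label{R2}\\
\big[B_i[f],B_{\tau i}[g]\big]=\hbar^{-1}\oint f(z)g(z^{-1})\psi_i(z)\qquad(i\ne n),\label{R3}\\
B_iB_i[(qy-q^{-1}x)h]=\frac{\delta_{in}}{2\hbar}\oint(z^{-1}-z)h(z,z^{-1})\psi_n(z)\qquad(h\in\Lambda_2),\label{R4}
\end{gather}
together with the Cartan relations of \S\ref{ss:ext} and the Serre relations. The latter concern, for $|i-j|=1$,
\[
\mathrm{Sym}_{x_1,x_2}\big(\bB_i(x_1)\bB_i(x_2)\bB_j(y)-[2]\bB_i(x_1)\bB_j(y)\bB_i(x_2)+\bB_j(y)\bB_i(x_1)\bB_i(x_2)\big).
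\]
This series is zero for $i\ne n$. For $i=n$ it equals a series of degree one in the $B$'s, whose form we do not need. Over $\C(q)$, that relation follows from the others and from its finite type case (\cite{Z22, LWZ24}; see \cite[\S4.2]{SW}):
\begin{equation}\label{R5}
B_n[1]^2B_j[1]-[2]B_n[1]B_j[1]B_n[1]+B_j[1]B_n[1]^2=B_j[1].
\end{equation}

\subsection{A $\mathfrak{gl}$-type extension}\label{ss:ext}
Let $\cU=\cU_n$ be generated by the $B_i[f]$ and by commuting elements $K_a^{\pm1}=K_{\bar a}^{\pm1}$ and $P_{a,m}$, for $1\le a\le N$ and $m\ge1$. We impose the relations above, with
\[
\psi_i(z)=\big(\kappa(z)\kappa(z^{-1})\big)^{\delta_{in}}\frac{K_i}{K_{i+1}}\exp\sum_{m\ge1}\frac{1-q^{-2m}}m(P_{i,m}-q^{2m}P_{i+1,m})z^{-m}.
\]
Writing $\delta_a=\delta_{a,i+1}-\delta_{a,i}$, we also impose
\begin{equation}\label{R6}
B_i[f]K_a=q^{\delta_a+\delta_{\bar a}}K_aB_i[f],\qquad
\big[B_i[f],P_{a,m}\big]=B_i[(\delta_ax^m+\delta_{\bar a}x^{-m})f].
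\end{equation}
The Cartan relations of $U$ are the resulting relations for the $\psi_i$.

The elements $Z_m=\sum_aP_{a,m}$ are central. Since $\sum_aq^{-2am}\neq0$, the $P_{a,m}$ are determined by the $\psi_i$, by $k$ and by $Z_m$. So $\cU$ is obtained from $U$ by adjoining the $Z_m$ and a grading element $K_n^{\pm1}$. Changing $k$ shifts each $P_{a,m}$ by a scalar. Shifting $Z_m$ by a scalar shifts the $P_{a,m}$ in proportion to $q^{-2am}$.

Shifting indices gives homomorphisms $\iota:\cU_n\to\cU_{n+1}$. In particular $\cU_1$ maps to $\cU_n$, with image generated by $B_n[f]$, $P_{n,m}$, $P_{n+1,m}$ and $K_n^{\pm1}$.

\subsection{The operators}
Let $K_a$ and $P_{a,m}$ act on $\bP_\bv$ by $q^{v_a}$ and $\sum_{x\in X_a}x^m$. Put $\Phi_i(z)=\prod_{y\in X_i}\zeta(z/y)$. Then $\psi_i(z)$ acts by $\big(\kappa(z)\kappa(z^{-1})\big)^{\delta_{in}}\Phi_i(z)\Phi_{\tau i}(z^{-1})$.

The \emph{sites} of $B_i$ are the $x\in X_i$ and, if $i=n$, the two \emph{boundary sites} $\e=\pm1$. Let $F^x$ be obtained from $F$ by moving $x$ to box $i+1$, and hence $x^{-1}$ to box $\tau i$. Put $F^{\e}=F$. Define
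\begin{equation}\label{eq:B}
(B_i[f]g)(F)=\sum_{\text{sites }x}f(x)\rho_x\,g(F^x),\qquad\rho_x=\hbar^{-1}\Res_{z=x}\kappa(z)^{\delta_{in}}\Phi_i(z)\frac{dz}z.
\end{equation}
Thus $\rho_x=\eu(F,F^x)$ for $x\in X_i$, and $\rho_\e=\e k(\e)\Phi_n(\e)/2\hbar$. In a product of such operators, the leftmost factor makes the first move.

Write $g$ as a polynomial in the power sums of the boxes, and let $g_z$ be the result of formally moving a variable $z$. Then $g_z$ is a Laurent polynomial in $z$, equal to $g(F^x)$ at every site $x$. Hence
\begin{equation}\label{eq:contour}
(B_i[f]g)(F)=\hbar^{-1}\oint f(z)\kappa(z)^{\delta_{in}}\Phi_i(z)g_z.
\end{equation}
Expanding at $0$ and $\infty$ shows that $B_i[f]$ preserves $\bP_d$.

\begin{theorem}\label{thm:poly}
For every $k$, these operators define a representation of $\cU$ on $\bP_d$.
\end{theorem}

The proof is in Appendix~\ref{app}.

\begin{remark}\label{rem:SW}
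In the ordinary case, omitting the boundary sites gives the operators of \cite{SW}. For $n\ge2$ and $d=1$, the truncated $B_n[1]$ vanishes where $v_n=0$, and its square is $\zeta(x^2)\zeta(x^{-2})\ne1$ where $v_n=1$. So it does not satisfy \eqref{R5}. The verification in \cite{SW} concerns a modified presentation, in which the Serre relation is multiplied by a polynomial and the residues at $\pm1$ are not recorded. We use the original presentation throughout.
\end{remark}

\section{A K-theoretic realization without localization}\label{sec:K}

\subsection{Leading terms}
For $1\le a<b\le N$, the \emph{run} $(a,b)$ is the word $B_aB_{a+1}\cdots B_{b-1}$. For an array $\bm=(m_{ab})_{a<b}$ of natural numbers, let $B_\bm$ be the word with $m_{ab}$ runs $(a,b)$. The runs are arranged from left to right by decreasing $b$, and for equal $b$ by decreasing $a$. For $h\in\Lambda_\bm=\bigotimes\Lambda_{m_{ab}}$, define $B_\bm[h]$ by attaching the arguments of $h$ to the first letters of the runs. The numbers $\rk_{ij}(\bm)$ are defined as for positions, and they determine $\bm$.

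\begin{lemma}\label{lem:lead}
The entry of $B_\bm[h]$ at a pair of position $A$ vanishes unless $\rk_{ij}(A)\le\rk_{ij}(\bm)$ for all $i<j$. If these are all equalities, the entry is
\[
h\big((X_{ab})_{a<b}\big)\,\eu(F,F')\prod_{a<b}[m_{ab}]!.
\]
\end{lemma}

\begin{proof}
The entry is a sum over sequences of moves from $F$ to $F'$. Each letter moves at most one variable to the right. A variable with $F(x)\le i$ and $F'(x)\ge j$ must be moved by letters $B_i,\dots,B_{j-1}$, in this order. Since $b$ decreases along the word, the first of them lies in a run with $a\le i$ and $b\ge j$. This proves the inequality.

Assume equality. For $j=i+1$ it shows that no boundary site is used and that all variables move monotonically. For general $j$ it shows that the runs with $b\ge j$ are used by exactly the variables that move right and end in boxes $\ge j$. So the runs ending in $b$ are used by the variables of $\bigcup_{a<b}X_{ab}$. The variable moved by the last letter of the first such run can have used no other run. As $a$ is maximal for that run, it uses the whole run. Continuing, we see that the sequence is given by an ordering of each $X_{ab}$, with one variable carrying out each run.

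For $y\neq x^{\pm1}$, follow the difference between the boxes of $x$ and $y$. A factor $\zeta(x/y)$ arises whenever it passes from $0$ to $1$. It is monotone unless $x$ and $y$ move in the same direction, which we may take to be rightwards. Suppose that $x$ moves first, from $a$ to $b$, and then $y$ from $a'$ to $b'\le b$. The difference rises from $a-a'$ and then falls to $b-b'\geq0$. It passes from $0$ to $1$ and returns to $0$ only if $(a,b)=(a',b')$. So the sequence contributes $h\eu(F,F')$ times the $\zeta(x/y)$ for $x$ preceding $y$ in the same $X_{ab}$. Now use \eqref{eq:HL}.
\end{proof}

\subsection{The homomorphism $\Psi$}

\begin{theorem}\label{thm:surj}
In both the ordinary and the exotic case, the image of $\cU$ in $\mathrm{End}(\bP_d)$ is $\cS_d$. Thus there is a homomorphism $\Psi:\tUi\to\cS_d$, and $R(G)\cdot\Psi(\tUi)=\cS_d$.

In particular, let $\ba\in\bG$ be any semisimple element whose coordinate $q$ is not a root of unity. Then $\Psi_\ba:\tUi\to K^\bG(\cZ)_\ba$ is surjective.
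\end{theorem}

\begin{proof}
Multiplication by an element of $\bP_d$ lies in $\cS_d$, being a sum of $[A,h]$ with $A$ diagonal. The operator $B_i[f]$ differs by a diagonal matrix from a sum of elements $[A,f]$. The difference preserves $\bP_d$, so it is multiplication by an element of $\bP_d$. Hence the image of $\cU$ lies in $\cS_d$.

Conversely, the projections onto the $\bP_\bv$ are polynomials in the $\K_i$. Let $A$ have upper triangular part $\bm$. Since $X_a(F)=\bigsqcup_bX_{ab}$ and $X_{ab}=X_{\bar a\bar b}^{-1}$, the ring $\mathbf R^A$ is generated by $\Lambda_\bm$ and the $P_{a,m}$. By Lemma~\ref{lem:lead}, the image contains an element with the same leading term as any given $[A,h]$. Induction on $\preceq$ shows that the image is $\cS_d$. Finally, $Z_m$ acts by an element of $R(G)$.
\end{proof}

\section{A spanning set for the iquantum group}\label{sec:span}

Write $B_\bm=B'_\bm B_n^{m_{n,n+1}}B''_\bm$, cutting the word at the runs $(n,n+1)$. Let $\mathcal C'$ be generated by the $K_a^{\pm1}$ and $P_{a,m}$ with $a\ne n,n+1$.

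\begin{prop}\label{prop:span}
The algebra $\cU$ is spanned by the elements
\begin{equation}\label{eq:mono}
\gamma\,B'_\bm[h']\;o\;B''_\bm[h''],\qquad\gamma\in\mathcal C',\quad o\in\cU_1,\quad h'\otimes h''\in\Lambda_\bm,\quad m_{n,n+1}=0.
\end{equation}
\end{prop}

\begin{proof}
Filter $\cU$ by the number of $B$'s. The leading parts of \eqref{R1}--\eqref{R4} and of the Serre relations define an algebra $\cN$ generated by the $B_i[f]$, which is half of a quantum loop algebra. It suffices to show that the $B_\bm[h]$ span $\cN$. Indeed, by \eqref{R6} the $P$'s can then be placed anywhere, at the cost of terms of lower degree in $P$. We give a direct argument, valid whenever $q$ is not a root of unity (compare \cite{Ts21}).

\emph{Step 1. In $\cN$, every $B_i^m[h]$ equals $B_i^m[h']$ with $h'$ symmetric.} The operators $(1+s_r)\circ\zeta(z_r/z_{r+1})$ on Laurent polynomials are the Kazhdan--Lusztig generators of an action of the Hecke algebra of $S_m$. This algebra is semisimple, so $\Lambda_m$ and the kernels of these operators span all Laurent polynomials. The $r$th kernel consists of the multiples of $qz_{r+1}-q^{-1}z_r$ by $s_r$-invariants, and \eqref{R4} kills these.

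\emph{Step 2.} Let $\cN'$ be generated by the $B_i[f]$ with $i<N-1$. Let $\cN'_+$ be its augmentation ideal, and put $\cQ=\cN/\cN\cN'_+$. Grade $\cQ$ by $\bl\in\N^{N-1}$, the number of letters of each kind. The ring $\Lambda^\bl=\bigotimes\Lambda_{l_i}$ acts on $\cQ_\bl$ by multiplying coefficients, since this preserves the relations. If $\bl$ is weakly increasing, let $w_\bl$ be the ordered word with $l_a-l_{a-1}$ runs $(a,N)$, where $l_0=0$. We claim:
\begin{itemize}
\item[(i)] $\cQ_\bl=\Lambda^\bl w_\bl[1]$ if $\bl$ is increasing, and $\cQ_\bl=0$ otherwise;
\item[(ii)] in $w_\bl[h]\in\cQ$, the arguments of $h$ along each run may be set equal.
\end{itemize}
The $B_i[1]$ satisfy the relations of $U_q^+(\mathfrak{sl}_N)$. By the PBW theorem \cite{Ja96}, the analogue of $\cQ$ for that algebra has dimension $1$ in increasing degrees and $0$ in the others. A word is nonzero there if all its terminal segments have increasing degree. To see this, apply it to the lowest weight vector of a large $q$-symmetric power of the natural module.

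We induct on $|\bl|$. For (ii), multiply by the difference of the arguments of $B_c$ and $B_{c+1}$ in a run. By \eqref{R2} and \eqref{R1}, we can then move that $B_c$ to the end of the run. The terminal segment that it begins has $l_c=l_{c+1}+1$, so it is zero by (i).

For (i), consider $B_i[f]\cQ_\bl$ with $\bl$ increasing. Put $p=l_i-l_{i-1}$, and let $\bl'$ be obtained by lowering $l_i$ to $l_{i-1}$. Then $w_\bl[1]$ is a multiple of $B_i[1]^pw_{\bl'}[1]$. By Step 1,
\[
B_i[f]\cQ_\bl\subset B_i^{p+1}[\Lambda_{p+1}]\cdot\Lambda^{\bl'}w_{\bl'}[1].
\]
By (ii), the power sums of kinds $i$ and $i-1$ agree on $\cQ_{\bl'}$. So the power sums of the $p+1$ new arguments are differences of total power sums of these two kinds. The right side is therefore generated over the symmetric coefficients by the single word $B_i[1]^{p+1}w_{\bl'}[1]$. This word is zero or a multiple of the ordered word of its degree, as required.

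\emph{Step 3.} By (i), (ii) and induction on the degree, $\cN$ is spanned by products $w_\bl[h]\cN'$, with $h$ symmetric in the runs of each kind. Induction on $N$ finishes the proof.
\end{proof}

Let $I_c\subset\cU_1$ be the annihilator of the rank one module $\bP_{(c)}$, with $I_c=\cU_1$ for $c<0$. Let $\cU_{<0}$ be the span of the homogeneous elements that lower $v_n$.

\begin{prop}\label{prop:ker}
If $u\in\cU$ kills $\bP_\bw$ for all $\bw\in\N^n$ with $w_n=c$, then $u\in\cU I_c+\cU\,\cU_{<0}$.
\end{prop}

\begin{proof}
Write $u$ as a sum of terms \eqref{eq:mono}, with $\gamma,h',h''$ taken from fixed bases and like terms collected. Let $\ell$ be the number of runs of $B''_\bm$ ending in $n$ or $n+1$, so that $B''_\bm$ lowers $v_n$ by $\ell$. If $\ell=0$, then $B''_\bm$ commutes with $\cU_1$. So it suffices to show that $o\in I_{c-\ell}$ in every term.

Terms with this property kill the $\bP_\bw$ in question, so we discard them. Suppose that some terms remain. In each, let $m$ be the largest number of variables inverted in a nonzero entry of $o$ on $\bP_{(c-\ell)}$, and reset $m_{n,n+1}=m$. By the proof of Theorem~\ref{thm:surj} for $n=1$, the element $o$ acts as a sum of words $B_n^{m'}[h]$ with $m'\le m$, multiplied by polynomials in the $P$'s. So the proof of Lemma~\ref{lem:lead} applies to each term.

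Choose $\bm$ maximal for the numbers $\rk_{ij}$. For large $w_1,\dots,w_{n-1}$ there is a pair $(F,F')$ with $F'\in\cF_\bw$ whose position has upper part $\bm$. Up to a common nonzero factor, the entry $u(F,F')$ is
\[
\sum\gamma(F)\,h'\,o_m\,h''.
\]
The sum is over the terms with array $\bm$, and $o_m\neq 0$ is the leading entry of $o$. The factors $h',o_m,h''$ involve disjoint sets of variables. The values $\gamma(F)$ involve in addition $q^{w_a}$ and power sums of the unmoved variables in the boxes $a<n$. Choose large $w_a$ at which a given nonzero Laurent polynomial in the $q^{w_a}$ does not vanish. The finitely many power sums that occur are then algebraically independent. So $u(F,F')\ne0$ for suitable $\bw$, a contradiction.
\end{proof}

\section{Simple modules of the $q$-Onsager algebra}\label{sec:ons}

From now on $\Bbbk=\C$. In this section $n=1$, and we write $O=U$, $B=B_1$ and $\psi=\psi_1$. We work with finite-dimensional \emph{right} modules $D$, the duals of left modules.

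\subsection{Splitting the current}
Put $\br z=z+z^{-1}$ and $\eta=x-x^{-1}$. The Cartan relation is
\begin{equation}\label{eq:O1}
B[f]\psi(z)=\psi(z)B[f(x)\omega(z,x)],\qquad\omega(z,x)=\frac{\br z-\br{q^2x}}{\br z-\br{q^{-2}x}}.
\end{equation}
The space of $f$ with $DB[f]=0$ is nonzero. By the logarithmic form of \eqref{eq:O1}, it is stable under multiplication by all $x^m-x^{-m}$. These generate the ideal $(\eta)$ as a nonunital algebra, so the space contains a nonzero ideal.

By \eqref{R4}, some nonzero polynomial then kills $\psi(z)-\psi(z^{-1})$ on $D$. Hence $\psi(z)$ acts by a rational function of $\br z$. Moreover $B$ is a finite sum $\sum_{y\in\C^*}B_y$, where $B_y[f]$ depends only on a finite jet of $f$ at $y$. If $x_0\ne q^2y_0$ and $h$ is a formal germ at $(x_0,y_0)$, then \eqref{R4} gives
\begin{equation}\label{eq:O2}
\begin{split}
B_{x_0}B_{y_0}[h]+B_{y_0}B_{x_0}&\Big[\frac{qy-q^{-1}x}{qx-q^{-1}y}h(y,x)\Big]\\
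&=\frac{\delta_{x_0y_0,1}}\hbar\Res_{z=x_0}\frac{h(z,z^{-1})\psi(z)}{\zeta(z^{-2})}\frac{dz}z.
\end{split}
\end{equation}

Fix a group homomorphism $\nu:\C^*\to\mathbb R$ with $\nu(q)=-1$. Let $\Omega$ consist of all $y$ with $\nu(y)>0$, and of one element of each pair $y^{\pm1}\neq\pm1$ with $\nu(y)=0$. Put $\bar\Omega=\Omega\cup\{\pm1\}$. Then $q^{-2}\bar\Omega\subset\Omega$, and $y\mapsto\br y$ is a bijection $\bar\Omega\to\C$.

The operator $B_y$ maps the generalized eigenspace $D_\varphi$ of $\psi$ to $D_{\varphi\,\omega(\cdot,y)}$. We have $\omega(\cdot,y^{-1})=\omega(\cdot,y)^{-1}$ and $\omega(\cdot,\pm1)=1$. The $\omega(\cdot,y)$ with $y\in\Omega$ are multiplicatively independent, as one sees from the pole of a factor with $\nu(y)$ maximal. So we may order the eigenvalues by declaring $\varphi\,\omega(\cdot,y)<\varphi$ for $y\in\Omega$.

\subsection{Highest weights}
Let $\varphi$ be a rational function of $\br z$ with value $1$ at infinity. For $\e=\pm1$, let $2m_\e\geq0$ be the order of the pole of $(z-z^{-1})^2\varphi$ at $z=\e$. Then $\varphi(z)/\zeta(z^{-2})$ has a pole of order at most $2m_\e+1$ there. Put
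\[
\chi_\e(\varphi)=\frac{(-1)^{m_\e}}{2\hbar}\Res_{z=\e}\frac{(z-z^{-1})^{2m_\e}\varphi(z)}{\zeta(z^{-2})}\frac{dz}z,
\]
which is nonzero if $m_\e>0$. A vector $\xi\ne0$ is \emph{highest of weight} $(\varphi,\lambda_1,\lambda_{-1})$ if
\[
\xi\psi=\varphi\xi,\qquad\xi B_y=0\ \ (y\in\Omega^{-1}),\qquad\xi B_\e[\eta^{m_\e+j}]=\delta_{j0}\lambda_\e\xi\ \ (j\ge0).
\]
Call $\varphi$ \emph{dominant} if, for a monic quadratic $Q$ and a finite multiset $X$ in $\bar\Omega$,
\begin{equation}\label{eq:dom}
(z-z^{-1})^2\varphi(z)=Q(\br z)\prod_{x\in X}\frac{\br z-\br{q^{-2}x}}{\br z-\br x}.
\end{equation}

\begin{theorem}\label{thm:onsager}
Taking the highest weight of $L^*$ is a bijection from the isomorphism classes of finite-dimensional simple $O$-modules $L$ to the triples $(\varphi,\lambda_1,\lambda_{-1})$ with $\varphi$ dominant and $\lambda_\e^2=\chi_\e(\varphi)$. Each such $L$ is a subquotient of $\bP_{(c)}/\mathfrak m\bP_{(c)}$, for some $k$, some $c$, and some maximal ideal $\mathfrak m$ of $R(\mathrm{Sp}_{2c})$.
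\end{theorem}

\begin{lemma}\label{lem:exist}
Every $D\ne0$ has a highest vector. Every highest weight satisfies $\lambda_\e^2=\chi_\e(\varphi)$.
\end{lemma}

\begin{proof}
Take a maximal eigenvalue $\varphi$, so that $D_\varphi B_y=0$ for $y\in\Omega^{-1}$. Let $D(j_1,j_{-1})$ be the space of eigenvectors of $\psi$ in $D_\varphi$ killed by $B_\e[\eta^j]$ for all $j\ge j_\e$ and both $\e$. It is nonzero when the $j_\e$ are large.

Suppose that $j_\e>m_\e$, and put $\gamma=B_\e[\eta^{j_\e-1}]$. By \eqref{eq:O1}, \eqref{eq:O2} and the bound on the pole, $\gamma$ preserves this space. Moreover $\gamma^2$ acts on it by $0$ if $j_\e>m_\e+1$, and by $\chi_\e(\varphi)$ if $j_\e=m_\e+1$. By descending induction, $D(m_1+1,m_{-1}+1)\ne0$. On this space the two operators $\gamma$ commute by \eqref{eq:O2}, and a common eigenvector is highest. The computation of $\gamma^2$ applies to any highest vector.
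\end{proof}

\begin{lemma}\label{lem:cliff}
Let $\xi$ be highest of weight $(\varphi,\lambda_1,\lambda_{-1})$. All eigenvalues on $\xi O$ are $\le\varphi$. The space $(\xi O)_\varphi$ has dimension $2^{m_1+m_{-1}}$, and its only highest vectors are the multiples of $\xi$.
\end{lemma}

\begin{proof}
Since $q^{-2}\bar\Omega\subset\Omega$, relation \eqref{eq:O2} moves a letter $B_y$ with $y\in\Omega^{-1}$ leftwards past letters with index in $\bar\Omega$. It also moves $B_{\pm1}$ leftwards past letters with index in $\Omega$. The error terms are shorter words, after \eqref{eq:O1} is used to absorb $\psi$. This proves the first claim. It also shows that $(\xi O)_\varphi$ is spanned by the $\xi w$, where $w$ is a word in the letters $\gamma_{\e,j}=B_\e[\eta^{m_\e+j}]$, $j\ge-m_\e$.

Give $\gamma_{\e,j}$ degree $j$. By \eqref{eq:O1}, $\xi w\psi(z)$ is $\varphi(z)$ times the sum of $\xi w$ and of words of higher degree, whose coefficients are regular at $z=\pm1$. So inside any such word, modulo words of higher degree and no greater length, \eqref{eq:O2} gives
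\[
\gamma_{\e,i}\gamma_{\e,j}+\gamma_{\e,j}\gamma_{\e,i}\equiv2(-1)^j\chi_\e(\varphi)\delta_{i+j,0},\qquad\gamma_{1,i}\gamma_{-1,j}\equiv\gamma_{-1,j}\gamma_{1,i}.
\]
A word of positive degree has a letter with $j>0$. This letter can be moved to the left, where it kills $\xi$. Since $\gamma_{\e,j}=0$ for large $j$, induction on the length and descending induction on the degree show that all such words kill $\xi$.

Hence $\xi$ has nonzero class in the graded space associated with the degree filtration. This class is a vacuum vector, and it generates the graded space over the tensor product of the two Clifford algebras above. So the graded space is the Fock module, which has the stated dimension and a unique vacuum line.
\end{proof}

\begin{lemma}\label{lem:dom}
If $\xi$ is highest of weight $(\varphi,\lambda_1,\lambda_{-1})$, then $\varphi$ is dominant.
\end{lemma}

\begin{proof}
Put $\Pi'(z)=\prod_{r=1}^R\psi(q^{-2r}z)$. Take $R$ so large that any further factors would be regular and invertible at all points of $\bar\Omega$. For $y\in\Omega$, let $D^y$ be the space of vectors killed by $B_{q^{2r}/y}$ for all $r\ge0$. It is stable under $\psi$. We claim that $\Pi'\psi$ is regular at $y$ on $D^y$. This is clear when $\nu(y)$ is large.

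Let $y\in\bar\Omega$, and assume the claim for $y'=q^{-2}y$. Then $\Pi'$ is regular at $y$ on $D^{y'}$; write $\Pi'(z)=\sum_j\Pi'_j(z-y)^j$ there. By \eqref{eq:O2}, $D^{y'}$ is stable under $B_y$. For $\theta\in D^{y'}$, relation \eqref{eq:O1} gives
\[
\theta B_y[f]\Pi'(z)=\theta\,\Pi'(z)B_y\Big[f(x)\frac{H(z,x)}{z-x}\Big],\qquad\frac{H(z,x)}{z-x}=\prod_{r=1}^R\omega(q^{-2r}z,x).
\]
As $\nu(y)\ge0$, the function $H$ is regular at $(y,y)$. The germ $H(x,x)$ is a unit if $y\in\Omega$, and is $\eta$ times a unit if $y=\pm1$. The left side is regular at $z=y$, so taking the residue yields
\begin{equation}\label{eq:star}
\sum_j\theta\,\Pi'_jB_y[(x-y)^jf(x)H(x,x)]=0\qquad\text{for all germs }f.
\end{equation}

Suppose that $y\in\Omega$ and $\theta\in D^y$. Multiply \eqref{eq:star} on the right by $B_{1/y}[1]$ and apply \eqref{eq:O2}. We get $\Res_{z=y}\theta\,\Pi'(z)\psi(z)f(z)\,dz=0$ for all $f$, which proves the claim. Applied to $\xi$, it gives
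\[
\sum_{r\ge0}\ord_{q^{-2r}y}\varphi\ge0\qquad(y\in\Omega).
\]

Now take $y=\e$ and $\theta=\xi$, and put $s=\sum_{r\ge1}\ord_{q^{-2r}\e}\varphi$. Then \eqref{eq:star} says that $\xi B_\e[\eta^{s+1}f]=0$ for all $f$. By \eqref{eq:O2}, the function $(z-z^{-1})^{2s+2}\varphi(z)/\zeta(z^{-2})$ is regular at $\e$. Hence $s\ge m_\e$.

The set $\bar\Omega$ is a disjoint union of half-lines $\{q^{-2r}y\mid r\geq0\}$. View $(z-z^{-1})^2\varphi$ as a function of $\br z$. The inequalities show that its poles can be matched with distinct zeros lying further out on the same half-line. Each matched pair is a telescoping product of factors as in \eqref{eq:dom}. What remains is a monic polynomial of degree two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onsager}]
By the lemmas, $L^*$ has a unique highest weight, and it is a triple as stated.

Conversely, fix such a triple. In \eqref{eq:dom} we may assume that $\e$ occurs exactly $m_\e$ times in $X$, since a superfluous copy cancels against a root of $Q$. Choose square roots $k_\e$ of $-Q(2\e)$, and choose $k$ as in \eqref{eq:k} with $k(\e)=k_\e$. Then $-k(z)k(z^{-1})=Q(\br z)$, because both are monic quadratics in $\br z$ and they agree at $\pm2$.

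Let $c=|X|$, and let $\mathfrak m$ be the maximal ideal given by $X$. Evaluation at $X$ is a vector $\xi'$ in the dual of $\bP_{(c)}/\mathfrak m\bP_{(c)}$, with $\xi'\psi=\varphi\xi'$. By \eqref{eq:contour}, $\xi'B_y[f]$ is given by the residue at $y$ alone. The function $\Phi_1$ has its poles in $X$, and has order exactly $-m_\e$ at $\e$. So $\xi'$ is highest, and its $\lambda'_\e$ is $k_\e$ times a nonzero constant depending only on $X$. Since $\lambda_\e'^2=\lambda_\e^2$, we can choose the square roots so that $\lambda'_\e=\lambda_\e$. A simple quotient of $\xi'O$ then has the given weight.

Finally, let $\xi$ and $\xi'$ be any highest vectors of the same weight, with $\xi O$ simple. The pair $(\xi,\xi')$ is highest in the direct sum. By Lemma~\ref{lem:cliff}, the projection $(\xi,\xi')O\to\xi'O$ is injective on the $\varphi$-space. Its kernel is thus a submodule of $\xi O$ not containing $\xi$, so it is zero. Hence $\xi O$ is a quotient of $\xi'O$. This proves both the injectivity and the last assertion.
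\end{proof}

\section{Finite-dimensional $\tUi$-modules}\label{sec:mod}

\begin{theorem}\label{thm:all}
Suppose that $q\in\C^*$ is not a root of unity, and let $M$ be a finite-dimensional simple $\tUi$-module. After a rescaling, $M$ is the pullback under $\Psi_\ba$ of a simple module of the exotic algebra $K^\bG(\cZ)_\ba$, for some $d\ge0$ and some semisimple $\ba\in\bG$.
\end{theorem}

\subsection{Polynomial modules}
A \emph{weight module} for $\cU_n$ is a module $M=\bigoplus_{\bv\in\mathbb Z^n}M_\bv$ in which $K_a$ acts on $M_\bv$ by $q^{v_a}$. Let $1\le p\le n$. We call $M$ \emph{$p$-polynomial} if, for every $\bv$, any $u\in\cU_n$ that kills all $\bP_\bw$ with the same last $p$ entries as $\bv$ also kills $M_\bv$. In particular, these entries are nonnegative whenever $M_\bv\ne0$.

\begin{prop}\label{prop:base}
After a rescaling, a finite-dimensional simple $\tUi$-module $M$ extends, for some $k$, to a $1$-polynomial $\cU_n$-module.
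\end{prop}

\begin{proof}
Central elements act by scalars, so after a rescaling $M$ is a $U$-module. For $i<n$, the elements $B_i[1]$, $B_{\tau i}[1]$ and $\K_i^{\pm1}$ satisfy the relations of $U_q(\mathfrak{sl}_2)$. So $\K_i$ is diagonalizable, with eigenvalues in $\pm q^{\mathbb Z}$. The sign is constant because $M$ is simple, and a further rescaling makes it positive. By \S\ref{ss:ext}, $M$ extends to a weight module for $\cU_n$. We are free to choose $k$ and the scalars $Z_m$, and to add a multiple of $(1,\dots,1)$ to all weights.

Let $M^{\min}$ be the sum of the weight spaces with minimal $v_n$, and let $L\subset M^{\min}$ be a simple $\cU_1$-submodule. Our choices change the generators of $\cU_1$ only by scalars, so they do not affect the subspace $L$. The algebra $\cU_1$ is generated by $O$ and by its central elements $K_n^{\pm1}$ and $P_{n,m}+P_{n+1,m}$. So $L$ is simple over $O$, and Theorem~\ref{thm:onsager} provides $k$, $c$ and $\mathfrak m$.

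Use this $k$, and shift the weights so that $v_n=c$ on $L$. Since $1+q^{-2m}\ne0$, we can choose $Z_m$ so that $P_{n,m}+P_{n+1,m}$ acts on $L$ by its value at $\mathfrak m$. Then $L$ is a subquotient of $\bP_{(c)}$ as a $\cU_1$-module. Thus $I_cL=0$, and also $\cU_{<0}L=0$.

Suppose that $u$ kills all $\bP_\bw$ with $w_n=c'$. If $u_1$ is homogeneous and raises $v_n$ by $c'-c$, then $uu_1$ kills all $\bP_\bw$ with $w_n=c$. So $uu_1L=0$ by Proposition~\ref{prop:ker}. As $M$ is simple, the $u_1L$ span the part of $M$ with $v_n=c'$.
\end{proof}

\subsection{Inserting an empty box}
For $\bc\in\N^p$, let $1_\bc$ be the projection of $\bigoplus_{\bw\in\N^n}\bP_\bw$ onto the summands whose last $p$ entries are $\bc$. The operators $u1_\bc$, for $u\in\cU_n$, span an algebra $\cA_n^p$ with local units. A weight module is $p$-polynomial exactly when its structure comes from $\cA_n^p$.

Identify $\bP_\bw$ with $\bP_{(\bw,0)}$, and let $1_0$ be the projection onto the latter summands in rank $n+1$.

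\begin{lemma}\label{lem:corner}
We have $1_0\,\cA_{n+1}^{p+1}\,1_0=\cA_n^p$.
\end{lemma}

\begin{proof}
In rank $n+1$ the middle boxes are $n+1$ and $n+2$. On the $\bP_{(\bw,0)}$, the generators that do not touch these boxes act as the corresponding generators in rank $n$. The word $B_n[f]B_{n+1}[1]B_{n+2}[1]$ moves a variable $x$ into the middle, acts on it there, and moves it out again. Put $\varpi(z)=\sum_\e\e k(\e)\zeta(\e/z)/2\hbar$. By \eqref{eq:B}, this word acts as the rank $n$ operator $B_n[f]$ plus
\[
\sum_{x\in X_n}f(x)\varpi(x)\prod_{y\in X_n\setminus x}\zeta(x/y)-\sum_\e f(\e)\rho_\e=\hbar^{-1}\oint f\varpi\Phi_n.
\]
The right side is a polynomial in the $K$'s and $P$'s of rank $n$ that does not depend on $\bw$. This proves the inclusion $\supset$.

For the other inclusion, take an element \eqref{eq:mono} in rank $n+1$ and multiply it by $1_0$ on both sides. The result is zero if some run starts or ends in a middle box. Otherwise $o$ acts by a scalar, and every run is a product of the operators just considered.
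\end{proof}

\begin{prop}\label{prop:step}
If $1\le p<n$, then a finite-dimensional $p$-polynomial $\cU_n$-module $M$ is $(p+1)$-polynomial.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:corner},
\[
\widetilde M=\cA_{n+1}^{p+1}1_0\otimes_{\cA_n^p}M
\]
is a $(p+1)$-polynomial $\cU_{n+1}$-module with $\widetilde M_{(\bv,0)}=M_\bv$. We shall embed $M$ in $\widetilde M$ in a second way, compatibly with $\iota:\cU_n\to\cU_{n+1}$.

The elements $\mathsf E_i=B_i[1]$ and $\mathsf F_i=B_{N+2-i}[1]$ for $i\le n$, together with the $K_a$, give an action of $U_q(\mathfrak{gl}_{n+1})$ on $\widetilde M$. All weights satisfy $v_n,v_{n+1}\ge0$. So $\mathsf E_n$ kills $M$, and a power of $\mathsf F_n$ kills $M$. The $U_q(\mathfrak{gl}_n)$-highest vectors of $M$ are therefore highest for $U_q(\mathfrak{gl}_{n+1})$, and are killed by powers of all $\mathsf F_i$. Hence $M$ generates a finite-dimensional $U_q(\mathfrak{gl}_{n+1})$-module \cite[Chapter 5]{Ja96}. Its set of weights is $S_{n+1}$-stable, so it lies in $\N^{n+1}$. This module is thus a sum of summands of tensor powers of the natural module.

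Define $\mathsf T:M\to\widetilde M$ on $M_\bv$ by
\[
\mathsf T=\mathsf F_1^{(v_1)}\mathsf F_2^{(v_2)}\cdots\mathsf F_n^{(v_n)}:\ \widetilde M_{(\bv,0)}\longrightarrow\widetilde M_{(0,\bv)}.
\]
On a tensor power of the natural module, this operator replaces each basis vector $e_i$ by $e_{i+1}$. So $\mathsf T$ is injective, and $\mathsf Tu=\iota(u)\mathsf T$ for $u\in U_q(\mathfrak{gl}_n)$.

The same identity holds for $u\in\cU_1$. Indeed, by \eqref{eq:HL}, the operator $\mathsf F_n^{(v)}:\bP_{(\dots,v,0)}\to\bP_{(\dots,0,v)}$ is the identity map on polynomials. So it intertwines $u$ and $\iota(u)$. This is a relation in $\cA_{n+1}^{p+1}$, because $p+1\ge2$, and so it holds on $\widetilde M$. The other factors of $\mathsf T$ commute with $\iota(u)$.

The algebras $U_q(\mathfrak{gl}_n)$ and $\cU_1$ generate $\cU_n$. To see this, work outwards from the middle, obtaining the next $B$'s from \eqref{R6} and the next $P$'s from \eqref{R3}. So $\mathsf Tu=\iota(u)\mathsf T$ for all $u\in\cU_n$.

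Now suppose that $u$ kills all $\bP_\bw$ with the same last $p+1$ entries as $\bv$. The element $\iota(u)$ acts on $\bP_{(w_0,\bw)}=\Lambda_{w_0}\otimes\bP_\bw$ as $1\otimes u$, so it kills all these spaces. Hence it kills $\widetilde M_{(0,\bv)}$. Thus $\mathsf TuM_\bv=0$, and $uM_\bv=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Propositions~\ref{prop:base} and~\ref{prop:step}, $M$ extends to an $n$-polynomial module for some $k$. Its weights lie in $\N^n$, and they have a common sum $d$ because $M$ is simple. Choose $r_1,r_2$ giving this $k$. By Theorem~\ref{thm:surj}, $M$ is a simple module over the exotic algebra $\cS_d$. The central subalgebra $R(G)$ acts by a character, which together with $q,r_1,r_2$ defines $\ba$.
\end{proof}

\subsection{Standard modules and simple modules}
Let $\ba\in\bG$ be semisimple. The variety $\cZ$ is paved by affine spaces stable under a maximal torus: over a Schubert cell for the first flag, take Schubert cells for the second flag relative to it. So the localization and Riemann--Roch theorems \cite[5.11.10, 5.11.11, 6.2.10]{CG97} give an algebra isomorphism $K^\bG(\cZ)_\ba\cong H_*^{BM}(\cZ^\ba)$, as in \cite[\S7.2]{SW}.

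By the decomposition theorem, up to shifts,
\[
\pi_*\underline\C_{\cM^\ba}\cong\bigoplus_\phi L_\phi\otimes\IC_\phi,
\]
where the $\IC_\phi$ are distinct simple perverse sheaves on $\V^\ba$ and the $L_\phi$ are nonzero. For $\xi\in\V^\ba$, with inclusion $i_\xi$, the homology of the fiber $\cM^\ba_\xi$ is a \emph{standard module}.

\begin{theorem}\label{thm:mult}
Suppose that $q$ is not a root of unity.
\begin{enumerate}
\item For every $\ba$, ordinary or exotic, the $L_\phi$ are pairwise nonisomorphic simple $\tUi$-modules, and
\[
[H_*(\cM^\ba_\xi):L_\phi]=\sum_j\dim H^j(i_\xi^!\IC_\phi).
\]
\item Up to rescaling, every finite-dimensional simple $\tUi$-module is one of the exotic $L_\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $L_\phi$ are exactly the simple modules of $H_*^{BM}(\cZ^\ba)$ \cite[Theorem 8.6.12]{CG97}. The perverse filtration of $H^*(i_\xi^!\pi_*\underline\C_{\cM^\ba})$ is a filtration by submodules, with associated graded $\bigoplus_\phi L_\phi\otimes H^*(i_\xi^!\IC_\phi)$ \cite[\S8.6]{CG97}. Neither fact requires finitely many orbits. Now apply Theorems~\ref{thm:surj} and~\ref{thm:all}.
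\end{proof}

\appendix

\section{Verification of the relations}\label{app}

We prove Theorem~\ref{thm:poly}. The relations \eqref{R6} are immediate, and so is \eqref{R1} for $i=n$. The $B_i$ with $i\ne n$ are Vasserot's operators for the quantum loop algebra of $\mathfrak{gl}_n$, so the relations among them hold by \cite{V98}; see also \cite[\S5]{SW}. All our formulas are defined over $\C[q^{\pm1},\hbar^{-1},\alpha^{\pm1},\beta]$. We may therefore take $q$ transcendental, and replace the Serre relations for $i=n$ by \eqref{R5}.

\subsection{Two reductions}
Let $\mu(F)=\prod_{F(x)>F(y)}\zeta(x/y)\prod_{F(x)>n}\kappa(x)$, with the conventions of \eqref{eq:eu}. Then $\eu(F,F')\mu(F)=\eu(F',F)\mu(F')$. So the anti-automorphism $u^\dagger(F,F')=u(F',F)\mu(F')/\mu(F)$ sends $B_i[f(x)]$ to $B_{\tau i}[f(x^{-1})]$. It thus suffices to treat the relations involving $B_n$ and $B_{n-1}$.

We shall use \eqref{eq:HL} for $m=2$, and the identity
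\begin{equation}\label{eq:id}
1-[2]\zeta(y/w)+\zeta(x/w)\zeta(y/w)=\zeta(y/x)\big(\zeta(x/w)-\zeta(y/w)\big).
\end{equation}
To check it, compare the residues in $w$ and the values at $w=0$.

The following rules are read off from \eqref{eq:B}. They hold for the boundary sites as well.
\begin{itemize}
\item[(a)] Moving a variable $w$ into box $n$ multiplies $\rho_y$ by $\zeta(y/w)$, and creates the site $w$.
\item[(b)] For distinct sites $x,y$ of $B_n$, the moves ``$x$, then $y$'' have the coefficient $\rho_x\rho_y\zeta(xy)/\zeta(y/x)$. This is $\zeta(x/y)$ times a symmetric expression.
\item[(c)] The \emph{returning} moves ``$x$, then $x^{-1}$'' have the coefficient
\[
\hbar^{-1}\Res_{z=x}\frac{\psi_n(z)}{\zeta(z^{-2})}\frac{dz}{z}
\]
if $x\in X_n$, and half of this if $x=\pm1$.
\end{itemize}
Let $H$ be regular at the poles of $\psi_n$, with $H(z^{-1})=-H(z)$. By (c), the returning moves, weighted by $\zeta(x^{-2})H(x)$, add up to
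\begin{equation}\label{eq:ret}
\frac1{2\hbar}\sum_{\text{poles of }\psi_n}\Res H(z)\psi_n(z)\frac{dz}z.
\end{equation}

\subsection{Quadratic relations}
Relation \eqref{R2} for $i=n-1$ follows from (a), since the factor $y-x$ kills the new site. In \eqref{R4} for $i=n$, the terms (b) cancel because $\zeta(x/y)(qy-q^{-1}x)$ is antisymmetric. The returning moves give the right side, by \eqref{eq:ret} with $H=(z^{-1}-z)h(z,z^{-1})$.

\subsection{Serre relations}
First let $(i,j)=(n-1,n)$, and let $w_1,w_2$ be moved into box $n$, in this order. If $B_n$ acts at a site $y\ne w_1,w_2$, the coefficient is a symmetric expression times
\[
\zeta(w_1/w_2)\big(1-[2]\zeta(y/w_1)+\zeta(y/w_1)\zeta(y/w_2)\big).
\]
This is antisymmetric in $w_1,w_2$ by \eqref{eq:id}, so these terms cancel. If $B_n$ acts at $w_1$, the total coefficient is a multiple of $\zeta(w_1/w_2)+\zeta(w_2/w_1)-[2]=0$.

Finally consider \eqref{R5} with $j=n-1$. Fix the variable $w$ moved by $B_{n-1}$, and divide by its coefficient. By (a), the moves ``$x$, then $y$'' not involving $w$ are weighted by the left side of \eqref{eq:id}. For distinct sites they cancel, by (b) and antisymmetry. The moves at $w$ and at one other site $x$ have a total coefficient divisible by $\zeta(x/w)+\zeta(w/x)-[2]=0$.

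The returning moves not involving $w$ give \eqref{eq:ret} with
\[
H(z)=\zeta(z/w)-\zeta(z^{-1}/w).
\]
The move ``$w$, then $w^{-1}$'' has the coefficient $\psi_n(w)$, which supplies the residues at the poles $w^{\pm1}$ of $H$. Since $\psi_n(0)=\psi_n(\infty)=1$, the total is
\[
\frac1{2\hbar}\oint H\psi_n=\frac{H(\infty)-H(0)}{2\hbar}=1.
\]
This proves \eqref{R5}, and with it Theorem~\ref{thm:poly}.

\begin{thebibliography}{BKLW}
\bibitem[AP22]{AP22} A. Appel and T. Prze\'zdziecki, \emph{Generalized Schur--Weyl dualities for quantum affine symmetric pairs and orientifold KLR algebras}, arXiv:2204.04123.
\bibitem[BKLW]{BKLW} H. Bao, J. Kujawa, Y. Li and W. Wang, \emph{Geometric Schur duality of classical type}, Transform. Groups 23 (2018).
\bibitem[CG97]{CG97} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[GTL]{GTL} S. Gautam and V. Toledano Laredo, \emph{Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. 29 (2016).
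\bibitem[GV93]{GV93} V. Ginzburg and E. Vasserot, \emph{Langlands reciprocity for affine quantum groups of type $A_n$}, Int. Math. Res. Not. (1993).
\bibitem[IT10]{IT10} T. Ito and P. Terwilliger, \emph{The augmented tridiagonal algebra}, Kyushu J. Math. 64 (2010); arXiv:0904.2889.
\bibitem[Ja96]{Ja96} J. C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.
\bibitem[Ka09]{Ka09} S. Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. 148 (2009).
\bibitem[KL87]{KL87} D. Kazhdan and G. Lusztig, \emph{Proof of the Deligne--Langlands conjecture for Hecke algebras}, Invent. Math. 87 (1987).
\bibitem[LSX]{LSX} L. Luo, C. Su and Z. Xu, \emph{Affine iquantum groups and Steinberg varieties of type C, II}, arXiv:2605.09589.
\bibitem[LW21]{LW21} M. Lu and W. Wang, \emph{A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type}, Adv. Math. 393 (2021).
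\bibitem[LWW]{LWW} K. Lu, W. Wang and A. Weekes, \emph{Shifted affine iquantum groups of quasi-split ADE types}, arXiv:2603.28446.
\bibitem[LWZ24]{LWZ24} M. Lu, W. Wang and W. Zhang, \emph{Braid group action and quasi-split affine $\imath$quantum groups II: higher rank}, Comm. Math. Phys. 405 (2024).
\bibitem[LXY]{LXY} L. Luo, Z. Xu and Y. Yang, \emph{K-theoretic construction of affine quantum Schur algebras and iquantum groups with unequal parameters}, arXiv:2606.15722.
\bibitem[MR02]{MR02} A. Molev and E. Ragoucy, \emph{Representations of reflection algebras}, Rev. Math. Phys. 14 (2002).
\bibitem[Na01]{Na01} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).
\bibitem[SW]{SW} C. Su and W. Wang, \emph{Affine iquantum groups and Steinberg varieties of type C}, arXiv:2407.06865.
\bibitem[Ts21]{Ts21} A. Tsymbaliuk, \emph{PBWD bases and shuffle algebra realizations for $U_v(L\mathfrak{sl}_n)$, $U_{v_1,v_2}(L\mathfrak{sl}_n)$, $U_v(L\mathfrak{sl}(m|n))$ and their integral forms}, Selecta Math. 27 (2021).
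\bibitem[V98]{V98} E. Vasserot, \emph{Affine quantum groups and equivariant K-theory}, Transform. Groups 3 (1998).
\bibitem[Z22]{Z22} W. Zhang, \emph{A Drinfeld type presentation of affine $\imath$quantum groups II: split BCFG type}, Lett. Math. Phys. 112 (2022); arXiv:2102.03203.
\end{thebibliography}

\end{document}
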